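\documentclass{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
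\newcommand{\Gr}{\mathcal{R}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Whittaker models for covering groups]
{Whittaker models and Speh representations of metaplectic covers of the general linear group in arbitrary residual characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $p$-adic field.
We prove Kaplan's conjecture that the generalized Speh representations of metaplectic coverings of general linear groups over $F$
have a unique $(nk,c)$ model. We also determine the wavefront set of every irreducible genuine representation of the
Kazhdan--Patterson and Savin coverings. The prime $p$ is allowed to divide the degree of the covering.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the analytic theory of automorphic $L$-functions rests on the uniqueness of Whittaker models over a local field $F$.
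For an $n$-fold covering of $\GL_r(F)$ uniqueness fails as a rule.
Kazhdan and Patterson discovered that it survives for the theta representation when $r=n$ \cite{KP},
and Suzuki proposed a way to attach a representation with this property, in rank $nk$,
to a representation $\tau$ in rank $k$ \cite{Suz}.
Suzuki's representation is the case $c=1$ of the \emph{generalized Speh representation} $\rho_c(\tau)$,
which for tempered $\tau$ is the Langlands quotient of
\begin{equation} \label{eq: speh}
\tau\nu^{\frac{nc-1}{2n}}\times\tau\nu^{\frac{nc-3}{2n}}\times\dots\times\tau\nu^{\frac{1-nc}{2n}},\qquad\nu=\abs{\det}.
\end{equation}
These representations are the inducing data in the doubling method for covering groups \cite{CFGK,Kap1,Kap2}.
The method requires that $\rho_c(\tau)$ be \emph{of type $(nk,c)$}: its wavefront set should be the nilpotent orbit $((nk)^c)$,
and its generalized Whittaker model for this orbit should be unique.
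Kaplan formulated this as a conjecture for the Savin covering \cite[Conjecture 14]{Kap3}.
The analogue for the Kazhdan--Patterson coverings is discussed in \cite[\S5]{Zou1}.

The assertion is known in the linear case \cite{CFGoK}, for unramified data \cite{Suz,Kap1}, and for $k=1$ \cite{KP,Kap3}.
Zou studied it in \cite{Zou1} conditionally on a conjecture about germs of characters.
Later progress concerns \emph{tame} coverings, whose degree is prime to the residual characteristic $p$.
For these, Zou constructed simple types \cite{Zou2}, computed the Whittaker dimensions of discrete series,
and pointed out that the conjecture can be deduced from them \cite{Zou3}.
In the same setting Gao, Wang and Zou found the wavefront sets of all irreducible representations \cite{GWZ}
(see also \cite{GLLS}).
However, a covering of degree $n>1$ over a number field always has places that are not tame.
At these places the type theory is not available, and the Whittaker dimensions are different (Remark \ref{rem: wild}).

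Our purpose is to solve both problems for every $p$-adic field, and for both families of coverings.
Let $\rho$ be an irreducible cuspidal representation, and let $s_\rho>0$ be the point at which $\rho\times\rho\nu^s$ reduces.
We show that $n_\rho=1/s_\rho$ is an integer, that the representation $Z(\Delta)$ of a segment built from $\rho$ is generic
precisely when the length of $\Delta$ is at most $n_\rho$, and that at length $n_\rho$ the Whittaker model is unique (Theorem \ref{thm: seg}).
From this we obtain the wavefront set of every irreducible representation, and a list of the irreducible representations
of the Savin covering that have a unique Whittaker model (Theorem \ref{thm: wf}).
Kaplan's conjecture is Theorem \ref{thm: main}, which also allows certain non-tempered $\tau$.

The first ingredient is the theory of special subgroups, which Kaplan, Lapid and Zou devised in order to classify
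the irreducible representations of the Kazhdan--Patterson coverings \cite{KLZ}.
Up to an explicit factor, the restriction of an irreducible representation to a special subgroup does not depend on the ambient covering.
Since our special subgroups contain all unipotent elements, the same holds for Whittaker modules of every kind.
This gives an exact Leibniz rule for derivatives, and it reduces the Savin covering to a Kazhdan--Patterson covering (\S\ref{sec: special}).

The main difficulty is to prove uniqueness without knowing the Whittaker dimension of $\rho$.
We do this by looking at longer segments. The Whittaker module at length $n_\rho$ reappears as a multiplicity space in the highest derivative
at length $2n_\rho$, so we need to know that this derivative is irreducible.
In the linear case, Bernstein proved that an irreducible unitary representation remains irreducible on the mirabolic subgroup \cite{Ber}.
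This is false for covering groups. We prove that it is true, under a positivity condition on exponents,
when two successive highest derivatives have the same order (Theorem \ref{thm: mirabolic}).
In that case the subgroup fixing \emph{two} row vectors has a finite-dimensional commutant.
This subgroup is normalized by $\SL_2(F)$, which must act trivially on the commutant, and $\SL_2(F)$ together with the mirabolic subgroup generates the whole group.
The subgroup fixing several rows, and the passage between two of its induced representations, appear in the work of Lapid and Mao on
Speh representations of linear groups \cite{LM}.

What remains is combinatorics of multisegments (\S\ref{sec: multi}, \S\ref{sec: main}).
The arguments are local, with one exception: for Theorem \ref{thm: main} we need that $ns_\rho$ is an integer,
which Zou \cite{Zou1} deduced from the metaplectic correspondence of Flicker and Kazhdan \cite{FK}.

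\section{Notation and preliminaries}

\subsection{Covering groups}

Let $F$ be a finite extension of $\mathbb Q_p$ that contains the group $\mu_n$ of all $n$-th roots of unity.
Let $\mathfrak o$ be its ring of integers, $\varpi$ a uniformizer and $\psi$ a nontrivial character of $F$.
Fix $c_0\in\Z$ and let $G_r$ be the Kazhdan--Patterson covering of $\GL_r(F)$ given by the cocycle
$\sigma_n\cdot(\det,\det)_n^{c_0}$. Here $(\cdot,\cdot)_n$ is the Hilbert symbol and $\sigma_n$ is the block-compatible cocycle of \cite{BLS}.
We set $G_0=\mu_n$.

Unipotent algebraic subgroups lift uniquely to $G_r$, and we identify them with their lifts.
For a composition $\beta=(r_1,\dots,r_k)$ of $r$ we use the following subgroups of $G_r$.
\begin{itemize}
\item $G_\beta$ is the preimage of the standard Levi subgroup of type $\beta$.
\item $Z_\beta$ is the preimage of the center of this Levi subgroup.
\item $H_\beta$ consists of the elements of $G_\beta$ all of whose blocks have determinant in $F^{\times n}$.
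\end{itemize}
We write $H_r=H_{(r)}$ and
\[
\kappa_r=[Z(G_r):Z(G_r)\cap H_r]=\#\{x\in F^\times/F^{\times n}\mid x^{r(2c_0+1)-1}=1\},\qquad\kappa_0=1
\]
(see \cite[\S4.1]{KLZ}). These are positive integers, bounded independently of $r$.

Representations of coverings are genuine with respect to a fixed faithful character of the kernel.
They are smooth, except for the Hilbert space representations of \S\ref{sec: bernstein}.
A smooth representation $X$ is called unitary if it has an invariant inner product, and then $\overline X$ is its completion.
The \emph{exponent} of an irreducible representation $\pi$ of $G_r$, $r>0$, is the real number $e$ such that $\pi\nu^{-e}$ has a unitary central character.

\subsection{The classification} \label{sec: class}

We recall what we need from \cite[\S\S4--7]{KLZ}, where there is no restriction on $p$.
Two irreducible representations are \emph{weakly equivalent} if they differ by a character of $F^\times/F^{\times n}$.
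The metaplectic tensor product $\pi_1\otimes\dots\otimes\pi_k$ is a representation of $G_\beta$,
and $\pi_1\times\dots\times\pi_k$ is its normalized parabolic induction. Both are exact and associative.
They depend on the choice of a compatible character of $Z(G_r)$. We omit it from the notation,
and always use the same character for products that are being compared.
For irreducible $\pi_i$, the tensor product is irreducible and depends only on this character and on the weak equivalence classes of the $\pi_i$.
It gives a bijection from $k$-tuples of weak equivalence classes to weak equivalence classes for $G_\beta$.

Let $\Gr$ be the real vector space whose basis is the set of weak equivalence classes for all $G_r$, $r\ge0$.
A representation of finite length has a class in $\Gr$, denoted by the same symbol.
We write $x\le y$ if the coefficients of $y-x$ are nonnegative.
The product $\times$ makes $\Gr$ a commutative ring. By the geometric lemma,
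the sum of the Jacquet functors for the compositions $(r-k,k)$, $0\le k\le r$, is a ring homomorphism
$\Jac:\Gr\rightarrow\Gr\otimes\Gr$.

From now on, cuspidal representations are irreducible and are taken up to weak equivalence.
For each cuspidal $\rho$ there is a unique $s_\rho>0$ such that $\rho\times\rho\nu^{s_\rho}$ is reducible.
Put $\nu_\rho=\nu^{s_\rho}$. The \emph{line} of $\rho$ is the set $\{\rho\nu_\rho^i\mid i\in\Z\}$, which we often identify with $\Z$.
A segment is an interval $\Delta=[a(\Delta),b(\Delta)]$ in a line, and $l_\Delta$ is its number of elements.
We say that $\Delta$ \emph{precedes} $\Delta'$ if they lie on the same line, $a(\Delta)<a(\Delta')\le b(\Delta)+1$ and $b(\Delta)<b(\Delta')$.
Two segments are \emph{linked} if one of them precedes the other. Empty segments are discarded. The following facts hold.
\begin{enumerate}
\item The product of the elements of $\Delta$ in increasing (resp., decreasing) order has an irreducible socle $Z(\Delta)$ (resp., $L(\Delta)$), and
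\[
\Jac Z([a,b])=\sum_{i=a-1}^bZ([a,i])\otimes Z([i+1,b]),\qquad
\Jac L([a,b])=\sum_{i=a-1}^bL([i+1,b])\otimes L([a,i]).
\]
\item For pairwise unlinked segments, the products of the $Z(\Delta_i)$ and of the $L(\Delta_i)$ are irreducible and independent of the order.
If $\Delta$ precedes $\Delta'$, then $Z(\Delta)\times Z(\Delta')$ has length two and socle $Z(\Delta\cap\Delta')\times Z(\Delta\cup\Delta')$,
while $L(\Delta)\times L(\Delta')$ has length two and cosocle $L(\Delta\cap\Delta')\times L(\Delta\cup\Delta')$.
\item Enumerate a multisegment $\m=\Delta_1+\dots+\Delta_k$ so that $\Delta_i$ does not precede $\Delta_j$ for $i<j$.
The socle $Z(\m)$ of $\zeta(\m)=Z(\Delta_1)\times\dots\times Z(\Delta_k)$ and the cosocle $L(\m)$ of
$\lambda(\m)=L(\Delta_1)\times\dots\times L(\Delta_k)$ are irreducible and occur with multiplicity one.
Both $Z$ and $L$ are bijections from multisegments to weak equivalence classes, and they commute with the contragredient.
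Hence, if the order of the factors is reversed, $Z(\m)$ becomes the cosocle and $L(\m)$ the socle.
\end{enumerate}

\subsection{Degenerate Whittaker modules} \label{sec: mw}

For a representation $\pi$ of $G_r$, let $\Wh(\pi)$ be its space of coinvariants for the upper unitriangular group and the character
$\psi(\sum u_{i,i+1})$. We call $\pi$ \emph{generic} if $\Wh(\pi)\ne0$.
The derivative $\pi^{(k)}$ is the representation of $G_{r-k}$ obtained from the normalized Jacquet module of type $(r-k,k)$
by applying $\Wh$ to the second block \cite{BZ}.
If $\pi\ne0$ and $r>0$, then $\pi^{(k)}\ne0$ for some $k>0$. In particular, cuspidal representations are generic.
For a partition $\q=(q_1,\dots,q_t)$ of $r$ put
\[
\Wh_\q(\pi)=(\cdots(\pi^{(q_1)})^{(q_2)}\cdots)^{(q_t)}.
\]

We label nilpotent orbits by partitions. For irreducible $\pi$, the \emph{wavefront set} consists of the maximal orbits $\q$
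whose coefficient $c_\q(\pi)$ in the local character expansion is nonzero.
M\oe glin and Waldspurger attach a degenerate Whittaker module to every pair consisting of a nilpotent element
and a cocharacter for which it has weight $-2$.
We use their theorem \cite{MW,Var}, which Patel extended to covering groups \cite{Pat}:
\emph{the wavefront set is the set of maximal orbits that have a nonzero degenerate Whittaker module,
and for such an orbit $\q$ all these modules have dimension $c_\q(\pi)$.}
In particular, $\Wh(\pi)$ is finite-dimensional.

The module $\Wh_\q(\pi)$ is one of those attached to $\q$.
For $\q=(k^c)$ another one is the \emph{$(k,c)$ module}, namely the coinvariants for the unipotent radical of type $(c,\dots,c)$
and the character $\psi(\sum\tr u_{i,i+1})$, where the $u_{i,j}$ are the $c\times c$ blocks.
We say that $\pi$ is \emph{of type $(k,c)$} if its $(k,c)$ module is one-dimensional and its degenerate Whittaker modules vanish
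for all orbits $\q\nleq(k^c)$. Equivalently, the wavefront set is $\{(k^c)\}$ and $c_{(k^c)}(\pi)=1$.

\section{Special subgroups and derivatives} \label{sec: special}

\subsection{Restriction to a special subgroup}

Let $G$ be a central extension of an $\ell$-group by a finite cyclic group.
Following \cite[\S3.3]{KLZ}, a pair $(H,Z)$ is \emph{special} if $H$ is the preimage of a normal subgroup of finite index,
$Z$ is the preimage of a central subgroup, $Z$ commutes with $H$, and the centralizer of $Z\cap H$ in $G$ is $ZH$. Put
\[
\kappa(G)=[Z\cap Z(G):Z\cap H\cap Z(G)].
\]
For an irreducible representation $\pi$ of $G$, let $\orb(\pi)$ be the set of irreducible constituents of $\pi|_H$.
An equality with real coefficients between semisimple representations will mean an equality of multiplicities.

\begin{lemma} \label{lem: res}
Let $(H,Z)$ be a special pair with $G/H$ abelian.
The fibers of $\pi\mapsto\orb(\pi)$ are the orbits under twisting by characters of $G/H$,
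and the image is the set of all $G$-orbits of irreducible representations of $H$.
Each fiber has $\kappa(G)$ elements, which have distinct central characters. Moreover,
\begin{equation} \label{eq: res}
\kappa(G)^{\frac12}\cdot\pi|_H=[Z:Z\cap H]^{\frac12}\cdot\bigoplus_{\tau\in\orb(\pi)}\tau.
\end{equation}
\end{lemma}

\begin{proof}
This is a reformulation of the properties of Lagrangian induction \cite[Proposition 3.10]{KLZ}.
The multiplicity is given there as $[Z:Z(Z)]^{1/2}$. Since $Z(Z)=(Z\cap Z(G))(Z\cap H)$ by \cite[Lemma 3.9]{KLZ},
its square is $[Z:Z\cap H]/\kappa(G)$.
\end{proof}

The point is that the right-hand side of \eqref{eq: res} is the same for two coverings that share the subgroup $H$.

\subsection{The Leibniz rule}

By \cite[\S4.2]{KLZ}, the groups $H_\beta$ and $Z_\beta$ form a special pair in $G_\beta$, and so do their counterparts in the central product of the $G_{r_i}$.
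The values of $\kappa$ are $\kappa_r$ and $\prod\kappa_{r_i}$ respectively.
By construction, the metaplectic tensor product and the outer tensor product of irreducible representations $\pi_i$ have the same orbit $\orb$.
Therefore
\begin{equation} \label{eq: restensor}
\kappa_r^{\frac12}\cdot(\pi_1\otimes\dots\otimes\pi_k)|_{H_\beta}=
(\kappa_{r_1}\cdots\kappa_{r_k})^{\frac12}\cdot\pi_1|_{H_{r_1}}\boxtimes\dots\boxtimes\pi_k|_{H_{r_k}}.
\end{equation}
This formula and the multiplicativity of $w$ below are also found in \cite{Zou1}.

For a representation $\pi$ of $G_r$ of finite length define the \emph{normalized Whittaker dimension}
\[
w(\pi)=\kappa_r^{\frac12}\dim\Wh(\pi).
\]
It is a linear form on $\Gr$, and $w(\pi)\ge1$ for generic $\pi$. Let
$\partial=(\id\otimes w)\circ\Jac:\Gr\rightarrow\Gr$,
and let $\partial^k$ be the component of $\partial$ that lowers the rank by $k$.

\begin{proposition} \label{prop: leibniz}
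The maps $w$ and $\partial$ are ring homomorphisms. If $\pi$ is a representation of $G_r$ of finite length,
then $\pi^{(k)}$ has finite length and
\begin{equation} \label{eq: der}
\kappa_r^{\frac12}\cdot\pi^{(k)}=\kappa_{r-k}^{\frac12}\cdot\partial^k\pi\quad\text{in }\Gr.
\end{equation}
\end{proposition}

\begin{proof}
By Rodier's heredity \cite{Ban}, $\Wh(\pi_1\times\pi_2)$ has the same dimension as the Whittaker module of $\pi_1\otimes\pi_2$.
The latter depends only on the restriction to $H_\beta$. Thus $w$ is multiplicative by \eqref{eq: restensor}, and hence so is $\partial$.

Let $\pi_1\otimes\pi_2$ be an irreducible representation of $G_{(r-k,k)}$, and let $X$ be the result of applying $\Wh$ to its second block.
By \eqref{eq: restensor}, $X|_{H_{r-k}}$ is semisimple and
\[
\kappa_r^{\frac12}\cdot X|_{H_{r-k}}=\kappa_{r-k}^{\frac12}\,w(\pi_2)\cdot\pi_1|_{H_{r-k}}.
\]
By Lemma \ref{lem: res}, all constituents of $X$ are weakly equivalent to $\pi_1$, and there are $(\kappa_{r-k}/\kappa_r)^{1/2}w(\pi_2)$ of them.
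Summing over the constituents of the Jacquet module of $\pi$ gives \eqref{eq: der}.
\end{proof}

\subsection{The Savin covering}

Suppose that $\mu_m\subset F$ and $n=m/\gcd(m,2)$. The Savin covering $S_r$ of $\GL_r(F)$ is the restriction of the $m$-fold covering
of $\operatorname{Sp}_{2r}(F)$ to the Siegel Levi subgroup. It is given by the cocycle $\sigma_m^2\cdot(\det,\det)_m^{-1}$ (see \cite[\S3]{Zou3}).
The blocks of its Levi subgroups $S_\beta$ commute, so $\times$ is defined by the ordinary tensor product.
We compare $S_r$ with $G_r$, taking $c_0=0$.

Let $\epsilon$ be the chosen faithful character of $\mu_m$. We choose the character $\epsilon'$ of $\mu_n$ so that
$\epsilon((x,y)_m^2)=\epsilon'((x,y)_n)$. The cocycle of \cite{BLS} is a universal product of Hilbert symbols, so
$\epsilon\circ\sigma_m^2=\epsilon'\circ\sigma_n$.
The remaining factor $\epsilon((x,y)_m)^{-1}$ is a symmetric cocycle on the finite group $F^{\times n}/F^{\times m}$.
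Hence, on this group it is the coboundary of a function with values in the roots of unity.
Push both coverings out to a common, sufficiently large, finite cyclic group. This does not change their genuine representations.
The function just found, composed with $\det$, then identifies $H_r$ with the corresponding subgroup of $S_r$.
These identifications respect the embeddings of blocks. They also respect conjugation by $\GL_r(F)$,
because $(x,y)_m^2=1$ for $y\in F^{\times n}$.

In $S_r$ the commutator of a scalar $x$ with $g$ is $(x,\det g)_m^{-2}$, which is a perfect pairing on $F^\times/F^{\times n}$.
It follows as in \cite[Lemma 4.3]{KLZ} that $H_\beta$ and the preimage of the center form a special pair in $S_\beta$, with $\kappa(S_\beta)=1$.
Thus $S_\beta$ and $G_\beta$ are well matched in the sense of \cite[\S3.6]{KLZ}.

\begin{proposition} \label{prop: savin}
There is a bijection $\pi\mapsto\pi^S$ from the weak equivalence classes for $G_r$ to the irreducible representations of $S_r$, characterized by
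\begin{equation} \label{eq: savin}
\pi^S|_{H_r}=\kappa_r^{\frac12}\cdot\pi|_{H_r}.
\end{equation}
It has the following properties.
\begin{enumerate}
\item It commutes with twisting by $\nu^s$, and $\pi^S$ is cuspidal (resp., tempered) if and only if $\pi$ is.
\item It multiplies the dimension of every degenerate Whittaker module by $\kappa_r^{1/2}$. In particular, $\dim\Wh(\pi^S)=w(\pi)$.
\item It takes the constituents, the socle and the cosocle of $\pi_1\times\dots\times\pi_k$ to those of $\pi_1^S\times\dots\times\pi_k^S$, with multiplicities.
\end{enumerate}
\end{proposition}

\begin{proof}
The bijection comes from Lemma \ref{lem: res}. The first two properties follow from \eqref{eq: savin},
since $H_r$ has finite index and contains all unipotent subgroups.

Let $\Pi$ and $\Pi^S$ be the tensor products of the $\pi_i$ and of the $\pi_i^S$.
By \eqref{eq: restensor} and \eqref{eq: savin}, $\Pi^S|_{H_\beta}=\kappa_r^{1/2}\cdot\Pi|_{H_\beta}$.
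Consider the intermediate group $H'=H_r\cap G_\beta$ and a constituent $\tau$ of $\Pi|_{H'}$.
Any irreducible representation of $S_\beta$ that contains $\tau$ has orbit $\orb(\Pi)$, and so it is $\Pi^S$ because $\kappa(S_\beta)=1$.
By Clifford theory $\Pi^S|_{H'}$ and $\Pi|_{H'}$ are proportional, and the ratio must be $\kappa_r^{1/2}$.
Write this rational number as $u/v$.
The restrictions of the two products to $H_r$ are parabolically induced from $H'$. Hence
\[
(\pi_1^S\times\dots\times\pi_k^S)|_{H_r}^{\oplus v}\simeq(\pi_1\times\dots\times\pi_k)|_{H_r}^{\oplus u}.
\]
Restriction to a normal subgroup of finite index commutes with semisimplification, socle and cosocle. The last property follows.
\end{proof}

In view of this proposition we work with $G_r$ until \S\ref{sec: main}.

\section{An analogue of a result of Bernstein} \label{sec: bernstein}

\subsection{Derivatives of unitary representations}

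Let $P_r=G_{r-1}\ltimes V_r$ be the preimage of the mirabolic subgroup, i.e., of the stabilizer of the row vector $e_r$.
We view $V_r\simeq F^{r-1}$ as a space of columns, and a row $\xi$ as the character $u\mapsto\psi(\xi u)$ of $V_r$.
For a representation $X$ of $P_r$, let $\Psi^-X$ be the representation of $G_{r-1}$ on the $V_r$-coinvariants, \emph{without} any twist.
For $r\ge2$, let $\Phi^-X$ be the representation of $P_{r-1}$ on the $(V_r,e_{r-1})$-coinvariants, twisted by $\nu^{-1/2}$.
The shifted derivatives of a representation $\pi$ of $G_r$ are
\[
\pi^{[k]}=\pi^{(k)}\nu^{\frac12}=\Psi^-(\Phi^-)^{k-1}\pi,\qquad1\le k\le r.
\]
In this section $\Ind$ denotes unitary induction of Hilbert space representations, and $\End$ denotes the algebra of bounded intertwining operators.
Let $\Psi^+$ be inflation from $G_{r-1}$ to $P_r$, and let $\Phi^+\tau=\Ind_{P_{r-1}V_r}^{P_r}(\tau\otimes e_{r-1})$.

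The next lemma is modeled on \cite[\S7]{Ber}. We give a proof, since the main theorem of that paper is not available for coverings.

\begin{lemma} \label{lem: unit}
Let $X$ be a unitary representation of $P_r$, $r\ge2$, and let $z\in Z(G_{r-1})$ be a lift of $\varpi^nI_{r-1}$.
\begin{enumerate}
\item $\Phi^-X$ is unitary.
\item The eigenvalues of $z$ on $\Psi^-X$ have absolute value at most $1$.
\item Suppose that $\Psi^-X$ is annihilated by a polynomial in $z$ whose roots have absolute value less than $1$.
Then $\overline X\simeq\Phi^+(\overline{\Phi^-X})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V^i=\varpi^{-ni}\mathfrak o^{r-1}$, and let $E_{i,\xi}$ be the orthogonal projection of $X$ onto the $(V^i,\xi)$-eigenspace.
A vector $v$ has zero image in the $(V_r,\xi)$-coinvariants if and only if $E_{i,\xi}v=0$ for large $i$.

The function $u\mapsto\langle uv,v\rangle$ on $V_r$ is the Fourier transform of a positive measure $\mu_v$ of mass $\norm v^2$.
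This measure is invariant under a compact open subgroup of $\GL_{r-1}(F)$, whose orbits on nonzero rows are open.
Hence, away from $0$ it has a locally constant density $\varphi_v$, and
\[
\varphi_v(\xi)=\vol(V^i)\norm{E_{i,\xi}v}^2\quad\text{for large }i.
\]
Thus $v\mapsto\varphi_v(e_{r-1})$ defines an inner product on $\Phi^-X$. A change of variables gives
\begin{equation} \label{eq: density}
\varphi_{gv}(e_{r-1})=\nu(g)\varphi_v(e_{r-1}g),\qquad g\in G_{r-1}.
\end{equation}
Taking $g\in P_{r-1}$ we obtain the first part.

Suppose that the image of $v$ in $\Psi^-X$ is a nonzero eigenvector of $z$ with eigenvalue $\alpha$.
For large $i$ we have $\alpha E_{i,0}v=E_{i,0}zv=zE_{i+1,0}v$. Hence
$\abs\alpha\norm{E_{i,0}v}=\norm{E_{i+1,0}v}\le\norm{E_{i,0}v}$.
Since $E_{i,0}v\ne0$, the second part follows.

For the last part, let $E$ be the orthogonal projection of $\overline X$ onto its $V_r$-invariants.
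Then $EX$ is a quotient of $\Psi^-X$ on which $z$ is an isometry. The assumption forces $EX=0$, so $\mu_v(\{0\})=0$ for all $v$.
Let $f_v(g)$ be the image of $gv$ in $\Phi^-X$, for $g\in P_r$.
By \eqref{eq: density}, the squared norm of $f_v$ in $\Phi^+(\overline{\Phi^-X})$ is $\int_{\xi\ne0}\varphi_v(\xi)\,d\xi=\norm v^2$.
The image of the isometry $v\mapsto f_v$ contains the smooth compactly induced representation \cite[\S3.2]{BZ}, and is therefore dense.
\end{proof}

\begin{definition}
Let $\sigma\ne0$ be a unitary representation of $G_r$, $r>0$, of finite length.
Its \emph{depth} is the largest $d$ such that $\sigma^{[d]}\ne0$.
We call $\sigma$ \emph{pure} if all constituents of $\sigma^{[k]}$, $1\le k<d$, have positive exponent.
\end{definition}

\begin{corollary} \label{cor: unit}
Let $\sigma$ be as above, of depth $d$.
\begin{enumerate}
\item For $1\le k<r$, the constituents of $\sigma^{[k]}$ have nonnegative exponent.
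\item $\sigma^{[d]}$ is unitary.
\item If $\sigma$ is pure, then $\overline\sigma|_{P_r}\simeq(\Phi^+)^{d-1}\Psi^+(\overline{\sigma^{[d]}})$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply the lemma successively to the representations $(\Phi^-)^{k-1}\sigma$.
The group $V_{r-d+1}$ acts trivially on $(\Phi^-)^{d-1}\sigma$, since all higher derivatives vanish \cite[\S3]{BZ}.
So this unitary representation is the inflation of $\sigma^{[d]}$.
\end{proof}

The main result of this section is the following. It will be proved in \S\ref{sec: pfmirabolic}.

\begin{theorem} \label{thm: mirabolic}
Let $\sigma$ be an irreducible unitary representation of $G_r$. Suppose that $\sigma$ and $\sigma^{[d]}$ are both pure of depth $d$.
Then $\overline\sigma|_{P_r}$ and $\sigma^{[d]}$ are irreducible.
\end{theorem}

Note that a unitary cuspidal representation is pure, and its restriction to $P_r$ is reducible as soon as its Whittaker model is not unique.
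So some condition on $\sigma^{[d]}$ is necessary.

\subsection{The stabilizer of two rows}

Let $r=a+2d$ with $a\ge0$ and $d\ge1$. In this subsection the covering of $\GL_r(F)$ can be any finite central extension,
and $G_a$ denotes the preimage of the upper left block. Label the standard basis, in its usual order, as
\[
v_1,\dots,v_a,\ y_d,\dots,y_1,\ x_d,\dots,x_1,
\]
and write $u(s,t)$ for the entry of a matrix $u$ in row $s$ and column $t$.
Let $D_d$ be the preimage of the group fixing the row vectors $x_1$ and $y_1$.
Let $Y_d$ be the group of upper unitriangular matrices that fix $y_1$ and whose upper left $a\times a$ block is the identity. The function
\[
\theta(u)=\psi\Big(\sum_{i=2}^d\big(u(x_i,x_{i-1})+u(y_i,y_{i-1})\big)\Big)
\]
is a character of $Y_d$. For a Hilbert space representation $\tau$ of $G_a$ put
\[
I_d(\tau)=\Ind_{G_aY_d}^{D_d}(\tau\otimes\theta).
\]

\begin{lemma} \label{lem: commutant}
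We have $\End_{D_d}(I_d(\tau))\simeq\End_{G_a}(\tau)$.
\end{lemma}

\begin{proof}
We use induction on $d$, together with an exchange of roots (cf.\ the transition between models in \cite{LM}).
If $d=1$, then $D_1=G_aY_1$ and there is nothing to prove. Let $d\ge2$ and consider the ordering
\[
v_1,\dots,v_a,\ y_d,\dots,y_2,\ x_d,\dots,x_2,\ y_1,\ x_1.
\]
Let $B$ be the group of matrices that are upper unitriangular for this ordering, fix $y_1$, and have the identity as their upper left $a\times a$ block. Then
\[
Y_d=\{u\in B\mid u(x_i,y_1)=0\text{ for }i\ge2\}.
\]
Put
\[
Y'=\{u\in B\mid u(y_2,x_i)=0\text{ for }i\ge2\}.
\]

Taking the diagonal block with indices $y_2,x_d,\dots,x_2,y_1$ defines a homomorphism from $G_aB$ onto the upper unitriangular group $U$ of size $d+1$.
Let $U'$ (resp., $U''$) be the subgroup of $U$ in which the last column (resp., first row) vanishes, apart from the diagonal entry and the upper right corner.
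The preimages of $U'$ and $U''$ are $G_aY_d$ and $G_aY'$.
The function $\chi$ given by $\psi$ of the corner entry $u(y_2,y_1)$ is a character of both $U'$ and $U''$.
Moreover, $\theta=\theta_0\chi$ where $\theta_0$ is a character of $G_aB$. (The entry $u(x_2,x_1)$ is additive on $B$ because $u(y_1,x_1)=0$.)

The first row and the last column of $U$ form a Heisenberg group, and $U$ is its semidirect product with the middle block.
The representations $\Ind_{U'}^U\chi$ and $\Ind_{U''}^U\chi$ are the two Schr\"odinger models on $L^2(F^{d-1})$.
The middle block acts on them by mutually dual unimodular linear substitutions. Hence the Fourier transform is an isomorphism between them.
Tensoring with $\tau\otimes\theta_0$ and inducing from $G_aB$ to $D_d$, we get
\[
I_d(\tau)\simeq\Ind_{G_aY'}^{D_d}(\tau\otimes\theta).
\]

Let $R$ be the unipotent radical of $D_d$. It is abelian and is supported on the columns $y_1$ and $x_1$.
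The group $D_d$ is the semidirect product of $R$ and the covering of $\GL_{r-2}(F)$ on the remaining basis vectors.
Form $D_{d-1}$ and $Y_{d-1}$ in the latter group, with $x_2,y_2$ in the roles of $x_1,y_1$.
Then $Y'=Y_{d-1}R$, and the stabilizer in $D_d$ of the character $\theta|_R=\psi(u(x_2,x_1)+u(y_2,y_1))$ is $D_{d-1}R$. Therefore
\[
I_d(\tau)\simeq\Ind_{D_{d-1}R}^{D_d}\big(I_{d-1}(\tau)\otimes\theta|_R\big).
\]
By Mackey's theory, induction from the stabilizer of a character of an abelian normal subgroup preserves the commutant
of any representation in which that subgroup acts by the character \cite{Mac2}. This completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm: mirabolic}} \label{sec: pfmirabolic}

Put $\sigma'=\sigma^{[d]}$ and $\sigma''=(\sigma')^{[d]}$. These are unitary representations of finite length of $G_{r-d}$ and $G_a$, where $a=r-2d$.
In the notation above, $x_1=e_r$ and $y_1=e_{r-d}$. Write $D=D_d\subset P_r$.

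By Corollary \ref{cor: unit} and induction in stages,
\begin{equation} \label{eq: restP}
\overline\sigma|_{P_r}\simeq\Ind_{G_{r-d}N}^{P_r}(\overline{\sigma'}\otimes\theta_N),
\end{equation}
where $N$ is the unipotent radical of type $(r-d,1,\dots,1)$ and $\theta_N(u)=\psi(\sum_{i=2}^du(x_i,x_{i-1}))$.
The map $g\mapsto y_1g$ identifies $D\backslash P_r$ with the set of rows outside $Fx_1$.
The orbit of $y_1$ under $G_{r-d}N$ consists of the rows whose first $r-d$ coordinates are not all zero.
It is open and its complement has measure zero.
Also, $D\cap G_{r-d}N=P_{r-d}(N\cap D)$. By Mackey's subgroup theorem \cite{Mac1},
\[
\overline\sigma|_D\simeq\Ind_{P_{r-d}(N\cap D)}^D\big(\overline{\sigma'}|_{P_{r-d}}\otimes\theta_N\big).
\]
Now substitute the analogue of \eqref{eq: restP} for $\sigma'$. Since $\sigma'$ is also pure of depth $d$, the result is
\[
\overline\sigma|_D\simeq I_d(\overline{\sigma''}).
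\]
By Lemma \ref{lem: commutant}, the algebra $\mathcal A=\End_D(\overline\sigma)$ is finite-dimensional.

Consider the group $\SL_2(F)$ acting on the span of $x_1,y_1$ and fixing the other basis vectors.
It normalizes $D$. Hence it acts continuously on $\mathcal A$, by conjugation with arbitrary lifts.
The kernel of a continuous finite-dimensional complex representation of an $\ell$-group is open, and $\SL_2(F)$ has no proper open normal subgroup.
So the action is trivial.

It follows that every element of $\End_{P_r}(\overline\sigma)\subset\mathcal A$ commutes with the preimage of $\SL_2(F)$.
The group generated by $\SL_2(F)$ and the mirabolic subgroup is transitive on nonzero rows and contains the stabilizer of $x_1$. It is therefore $\GL_r(F)$.
As $\sigma$ is irreducible, $\End_{P_r}(\overline\sigma)$ consists of scalars.
By \eqref{eq: restP}, the unitary representation $\sigma'$ must then be irreducible. \qed

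\section{Segments} \label{sec: seg}

Let $\rho$ be a unitary cuspidal representation of $G_r$ and write $s=s_\rho$. For $l\ge0$ let
\[
Z_l=Z\big(\{\rho\nu_\rho^{\frac{1-l}2},\dots,\rho\nu_\rho^{\frac{l-1}2}\}\big).
\]
Every $Z(\Delta)$ is a twist of such a representation.

\subsection{Unitarity}

The following is proved by Tadi\'c's induction \cite{Tad}.

\begin{lemma} \label{lem: Zunit}
The representations $Z_l$ are unitary.
\end{lemma}

\begin{proof}
Unitarity can be tested on a subgroup of finite index. So by \eqref{eq: restensor}, a metaplectic tensor product of irreducible representations
is unitary if and only if its factors are.

Suppose that $Z_l$ is unitary, $l\ge1$. Realize the representations $I(t)=Z_l\nu^t\times Z_l\nu^{-t}$, $t\in\R$, on a common space.
The unitary representation $Z_l\otimes Z_l$ is invariant under the interchange of the blocks \cite[\S4.2]{KLZ}.
Hence the standard intertwining operator, which is rational \cite[Th\'eor\`eme 2.4.1]{Li}, gives a meromorphic family of invariant sesquilinear forms on $I(t)$.
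For any $t_0$, this family becomes regular and nonzero at $t_0$ after multiplication by a power of $t-t_0$.
Now $I(0)$ is unitary, and $I(t)$ is irreducible for $0\le t<s/2$ because the segments are not linked.
By continuity of the signature, $I(t)$ is unitary throughout this interval.
Letting $t$ tend to $s/2$, we obtain a nonzero invariant positive semidefinite form on $I(s/2)$.
Thus $I(s/2)$ has a unitary irreducible quotient.
By \S\ref{sec: class}(2) and duality, its only irreducible quotient is $Z_{l-1}\times Z_{l+1}$.

The representation $Z_{l-1}\otimes Z_{l+1}$ and its Hermitian dual are weakly equivalent and have the same central character.
By Lemma \ref{lem: res} they are isomorphic, so there is a nondegenerate invariant Hermitian form on $Z_{l-1}\otimes Z_{l+1}$.
The induced form on the irreducible unitary representation $Z_{l-1}\times Z_{l+1}$ is definite.
Hence the original form is definite, and $Z_{l+1}$ is unitary.
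\end{proof}

\subsection{Existence and uniqueness of Whittaker models}

\begin{theorem} \label{thm: seg}
The number $n_\rho=1/s_\rho$ is an integer. The representation $Z_l$ is generic if and only if $l\le n_\rho$, and
\[
w(Z_{n_\rho})=1.
\]
In particular, $\Wh(Z_{n_\rho})$ is one-dimensional.
\end{theorem}

\begin{proof}
Put $w_j=w(Z_j)$, so that $w_1>0$. By \eqref{eq: der} and \S\ref{sec: class}(1), $Z_l^{[k]}=0$ unless $r$ divides $k$, and
\begin{equation} \label{eq: derZ}
Z_l^{[jr]}=\big(\kappa_{(l-j)r}/\kappa_{lr}\big)^{\frac12}\,w_j\cdot Z_{l-j}\nu^{\frac{1-js}2}\quad\text{in }\Gr,\qquad1\le j\le l.
\end{equation}
We apply Corollary \ref{cor: unit} to $Z_l$, as we may by Lemma \ref{lem: Zunit}.
If $w_j\ne0$, then taking $l>j$ we find that $js\le1$.
Hence there is a largest $N$ with $w_N\ne0$. Since $Z_N\le Z_j\nu_\rho^{(j-N)/2}\times Z_{N-j}\nu_\rho^{j/2}$, we have $w_N\le w_jw_{N-j}$,
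and so $w_j\ne0$ for all $j\le N$.

For $l\ge N$ the depth of $Z_l$ is $d=Nr$. The representation $Z_{N+1}^{[d]}$ is unitary, so its exponent is zero. Thus $Ns=1$, i.e., $N=n_\rho$.
It now follows from \eqref{eq: derZ} that $Z_l$ is pure for $l\ge N$,
and that $Z_l^{[d]}$ is a direct sum of representations weakly equivalent to $Z_{l-N}$.

Therefore Theorem \ref{thm: mirabolic} applies to $Z_{iN}$ for every $i\ge2$. By \eqref{eq: derZ}, the irreducibility of $Z_{iN}^{[d]}$ means that
\[
\kappa_{id}=w_N^2\,\kappa_{(i-1)d},\qquad i\ge2.
\]
A bounded geometric progression of positive integers is constant. Hence $w_N=1$.
\end{proof}

\begin{remark} \label{rem: wild}
The intermediate values $w_j$ do depend on whether the covering is tame. For instance, if $r=1$ then \eqref{eq: res} gives
$w_1=[F^\times:F^{\times n}]^{1/2}=n\abs n^{-1/2}$. We do not compute them in general.
\end{remark}

\section{Multisegments} \label{sec: multi}

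This section contains three combinatorial consequences of \S\ref{sec: class}.
Statements of this kind are familiar in the linear case. We include proofs in order not to depend on any comparison with Hecke algebras.

\subsection{Elementary operations}

An \emph{elementary operation} replaces two linked segments of a multisegment by their union and intersection.
Write $\n<\m$ if $\n$ is obtained from $\m$ by a nonempty sequence of such operations.

For a segment $I$, let $\rk_I(\m)$ be the number of segments of $\m$ that contain $I$.
Call $I$ \emph{critical} for a linked pair $(\Delta,\Delta')$ if it is contained in $\Delta\cup\Delta'$, but in neither $\Delta$ nor $\Delta'$.
The operation on this pair raises $\rk_I$ by one for critical $I$, and leaves it unchanged for all other $I$.
In particular, $<$ is a partial order.

\begin{lemma}[cf.\ {\cite[Theorem 7.1]{Zel}}] \label{lem: triang}
Every constituent of $\zeta(\m)$ is of the form $Z(\n)$ with $\n\le\m$. Moreover, $Z(\m_1+\m_2)\le Z(\m_1)\times Z(\m_2)$.
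The same holds for $\lambda$ and $L$.
\end{lemma}

\begin{proof}
By induction, it is enough to show that a constituent $\pi$ of $\zeta(\m)$ that does not occur in any $\zeta(\n)$, $\n<\m$, is $Z(\m)$.
Start from the product in reverse order and pass to $\zeta(\m)$ by transposing adjacent factors, each pair once.
At each step there is a map $Z(\Delta)\times Z(\Delta')\rightarrow Z(\Delta')\times Z(\Delta)$
that is either an isomorphism or has kernel $Z(\Delta\cap\Delta')\times Z(\Delta\cup\Delta')$.
So $\pi$ does not occur in the kernel of the composite map, and it must occur in the image.
Both the socle and the cosocle of the image are $Z(\m)$, which has multiplicity one. Hence the image is $Z(\m)$.

Next, $Z(\m_1+\m_2)$ occurs in $Z(\n_1)\times Z(\n_2)\le\zeta(\n_1+\n_2)$ for some $\n_i\le\m_i$, and the first assertion forces $\n_i=\m_i$.
For $L$ the proof is the same, with the maps going from $\lambda(\m)$ to the reversed product.
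\end{proof}

\begin{lemma} \label{lem: glue}
Let $\Delta_1\in\m_1$ and $\Delta_2\in\m_2$ be linked, and let $\n$ be obtained from $\m_1+\m_2$ by the operation on this pair.
Assume that neither $\m_1$ nor $\m_2$ contains two linked segments whose union is critical for $(\Delta_1,\Delta_2)$.
Then $Z(\n)\le Z(\m_1)\times Z(\m_2)$.
\end{lemma}

\begin{proof}
We have $Z(\n)\le\zeta(\n)\le\zeta(\m_1)\times\zeta(\m_2)$.
Thus $Z(\n)\le Z(\n_1)\times Z(\n_2)$ for some $\n_i\le\m_i$, and then $\n\le\n_1+\n_2$.
Suppose that $\n_i\ne\m_i$ for some $i$, and let $I$ be the union formed in the first operation leading from $\m_i$ to $\n_i$. Then
\[
\rk_I(\n)\ge\rk_I(\n_1+\n_2)>\rk_I(\m_1+\m_2).
\]
So $I$ is critical for $(\Delta_1,\Delta_2)$, contrary to the assumption.
\end{proof}

\subsection{Nested segments}

\begin{lemma} \label{lem: nested}
Let $\m_0$ be a multisegment whose segments on any given line are totally ordered by inclusion.
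Choose an integer $l_\rho\ge1$ for each line, and let $\m$ be obtained from $\m_0$ by replacing each segment $\Delta$ on the line of $\rho$ by
\[
\Delta+\Delta\nu_\rho+\dots+\Delta\nu_\rho^{l_\rho-1}.
\]
Then $L(\m)=Z(\m')$, where all segments of $\m'$ on the line of $\rho$ have length $l_\rho$.
\end{lemma}

\begin{proof}
The \emph{words} of a representation are the sequences $(\rho_1,\dots,\rho_k)$ of cuspidal representations such that
$\rho_1\otimes\dots\otimes\rho_k$ occurs in one of its Jacquet modules, counted with multiplicity.
The words of a product are the shuffles of words of the factors.
The only word of $Z(\Delta)$ (resp., $L(\Delta)$) is $\Delta$ in increasing (resp., decreasing) order.

We first show that $L(\m)\le\zeta(\m')$ for some $\m'$ with the stated lengths.
By Lemma \ref{lem: triang} we may assume for this purpose that $\m_0$ is a single segment, of length $h$ say. Put $l=l_\rho$.
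Consider the $h\times l$ array whose $(i,j)$ entry is $j-i$.
After a translation, $\m$ is the sum of the columns $\Delta_j=[j-h,j-1]$. Let $\m'$ be the sum of the rows $\Gamma_i=[1-i,l-i]$.

The representation $L(\m)$ embeds in $L(\Delta_1)\times\dots\times L(\Delta_l)$, and hence in the product of the entries read column by column.
This is isomorphic to the product of the entries read row by row, since any two entries that change their relative order differ by at least $2$.
So $L(\m)$ embeds in $X_1\times\dots\times X_h$ for some irreducible $X_i$ with cuspidal support $\Gamma_i$.
We claim that $X_i=Z(\Gamma_i)$ for all $i$. Otherwise, take the first $i$ for which this fails.
The multisegment of $X_i$ in the parametrization $Z$ then has a highest segment beginning at $j-i$ for some $j\ge2$.
By Frobenius reciprocity, $L(\m)$ has a word that begins with
\begin{equation} \label{eq: prefix}
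\Gamma_1,\dots,\Gamma_{i-1},\ j-i,
\end{equation}
where each row is read in increasing order.

We exclude this by exchanging tails, as in \cite{KL}.
In a shuffle of the columns, the prefix \eqref{eq: prefix} arises in only one way: reading from the left, each letter is available from just one column.
It uses $i$ letters of $\Delta_j$ and $i-1$ letters of every other column.
What is left of $\Delta_{j-1}$ and $\Delta_j$ is $[j-1-h,j-i-1]$ and $[j-h,j-i-1]$.
Let $\n$ be obtained from $\m$ by the operation on $(\Delta_{j-1},\Delta_j)$.
The same prefix arises in $\lambda(\n)$, using $i$ letters of the union $[j-1-h,j-1]$ and $i-1$ letters of the intersection $[j-h,j-2]$.
The same two intervals are left. Thus $\lambda(\n)$ has at least as many words with this prefix as $\lambda(\m)$.
But $L(\m)+\lambda(\n)\le\lambda(\m)$ by \S\ref{sec: class}(2) and Lemma \ref{lem: triang}. So $L(\m)$ has no such word, and the claim follows.

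We return to a general $\m_0$. We now know that $L(\m)=Z(\n)$ with $\n\le\m'$.
For each line, let $\pi_\rho$ be the product of the $L(\Delta)$ over the segments of $\m_0$ on it.
It is irreducible and has a weakly decreasing word.
Since these segments are nested, $\Delta\nu_\rho^j$ never precedes $\Delta'\nu_\rho^{j'}$ when $j\ge j'$.
Hence $L(\m)$ embeds in the product over all lines of $\pi_\rho\times\pi_\rho\nu_\rho\times\dots\times\pi_\rho\nu_\rho^{l_\rho-1}$.
It therefore has a word that contains no strictly increasing subsequence of length $l_\rho+1$ on the line of $\rho$, for any $\rho$.
If $\n<\m'$, then $\n$ has a segment of length greater than $l_\rho$ on the line of some $\rho$,
and every word of $\zeta(\n)$ contains such a subsequence. Hence $\n=\m'$.
\end{proof}

\section{Wavefront sets and Speh representations} \label{sec: main}

\subsection{Wavefront sets}

For a segment $\Delta$ on the line of a cuspidal representation $\rho$ of $G_r$, put $r_\Delta=r$ and $n_\Delta=n_\rho$.
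Let $\Delta^-$ be obtained from $\Delta$ by removing its last $\min(l_\Delta,n_\Delta)$ elements.
For a multisegment $\m$, let $\m^-=\sum_{\Delta\in\m}\Delta^-$, and define a partition $\p(\m)=(p_1(\m),p_2(\m),\dots)$ by
\[
p_1(\m)+\dots+p_j(\m)=\sum_{\Delta\in\m}r_\Delta\min(l_\Delta,jn_\Delta),\qquad j\ge1.
\]
Note that $\p(\m)=(p_1(\m),\p(\m^-))$. For tame coverings, the description of the wavefront set below is due to Gao, Wang and Zou \cite{GWZ}.

\begin{theorem} \label{thm: wf}
Let $\pi=Z(\m)$ be an irreducible representation of $G_r$, $r>0$.
\begin{enumerate}
\item \label{part: hd} The highest derivative of $\pi$ has order $p_1(\m)$, and it has a constituent in the class of $Z(\m^-)$.
\item \label{part: wf} The wavefront set of $\pi$ is $\{\p(\m)\}$. In particular, $\pi$ is generic if and only if $l_\Delta\le n_\Delta$ for all $\Delta\in\m$.
\item \label{part: one} If $n_\Delta$ divides $l_\Delta$ for all $\Delta\in\m$, then $\kappa_r=1$ and $c_{\p(\m)}(\pi)=1$.
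\item \label{part: dist} We have $w(\pi)=1$ if and only if $l_\Delta=n_\Delta$ for all $\Delta\in\m$.
\end{enumerate}
For the Savin covering, the wavefront set of $Z(\m)^S$ is $\{\p(\m)\}$, and $Z(\m)^S$ has a unique Whittaker model
if and only if $l_\Delta=n_\Delta$ for all $\Delta\in\m$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm: seg}, $\partial Z(\Delta)$ is a combination, with positive coefficients, of the representations obtained by removing
at most $n_\Delta$ elements from the end of $\Delta$. The coefficient is $1$ when exactly $n_\Delta$ elements are removed.
As $\partial$ is multiplicative, we obtain the following.
\begin{enumerate}
\item[(a)] $\partial^k\zeta(\m)=0$ for $k>p_1(\m)$, and $\partial^{q_t}\cdots\partial^{q_1}\zeta(\m)=0$ for every partition $\q\nleq\p(\m)$.
\item[(b)] If $l_\Delta\ge n_\Delta$ for all $\Delta\in\m$, then $\partial^{p_1(\m)}\zeta(\m)=\zeta(\m^-)$.
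\end{enumerate}

Put $d=p_1(\m)$. For part \ref{part: hd} it remains to show that $Z(\m^-)\le\partial^dZ(\m)$.
Call $\Delta$ \emph{short} if $l_\Delta<n_\Delta$. We use induction on the sum of $n_\Delta-l_\Delta$ over the short segments of $\m$.

Suppose that there are no short segments. By (b) and Lemma \ref{lem: triang}, $Z(\m^-)\le\partial^dZ(\n)$ for some $\n\le\m$.
An elementary operation cannot increase $p_1$, and $p_1(\n)\ge d$ by (a). So $p_1$ is constant along a chain of operations from $\m$ to $\n$.
This means that every intersection $\Delta\cap\Delta'$ formed along the chain has length at least $n_\Delta$.
Then $\Delta^-$ and $\Delta'^-$ are linked, with union $(\Delta\cup\Delta')^-$ and intersection $(\Delta\cap\Delta')^-$.
Hence, if $\n\ne\m$ then $\n^-<\m^-$, and $Z(\m^-)$ cannot occur in $\partial^dZ(\n)\le\zeta(\n^-)$. So $\n=\m$, as required.

Otherwise, fix a line that contains a short segment of $\m$. Among the segments of $\m$ of minimal length on it, choose $\Delta=[a,b]$ with $b$ maximal.
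Let $\m^+$ be obtained from $\m$ by replacing $\Delta$ with $[a,b+1]$, and let $\rho$ be the cuspidal representation $b+1$.
By minimality, the only possible linked pair in $\m$ whose union lies in $[a,b+1]$ is $[a,b]$, $[a+1,b+1]$.
It is excluded by the choice of $b$. Thus $Z(\m^+)\le Z(\m)\times\rho$ by Lemma \ref{lem: glue}.
Since $(\m^+)^-=\m^-$ and $p_1(\m^+)=d+r_\Delta$, the induction hypothesis and (a) give
\[
Z(\m^-)\le\partial^{d+r_\Delta}Z(\m^+)\le\partial^{d+r_\Delta}(Z(\m)\times\rho)=w(\rho)\,\partial^dZ(\m).
\]
So $Z(\m^-)$ has a positive coefficient in $\partial^dZ(\m)$. (Throughout this induction, only the positivity of this coefficient is asserted and used.)
By \eqref{eq: der}, part \ref{part: hd} follows.

Iterating part \ref{part: hd}, we get $\Wh_{\p(\m)}(\pi)\ne0$, while $\Wh_\q(\pi)=0$ for $\q\nleq\p(\m)$ by (a).
Part \ref{part: wf} now follows from the theorem quoted in \S\ref{sec: mw}.

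In the situation of part \ref{part: one}, write $\p(\m)=(p_1,\dots,p_t)$. By \eqref{eq: der} and repeated use of (b),
\[
\kappa_r^{\frac12}\dim\Wh_{\p(\m)}(\pi)=\partial^{p_t}\cdots\partial^{p_1}\pi\le\partial^{p_t}\cdots\partial^{p_1}\zeta(\m)=1.
\]
Both factors on the left are at least $1$, so both are equal to $1$.

This also proves the ``if'' direction of part \ref{part: dist}.
For the converse we may assume that $\pi$ is generic and that $\m$ has a short segment on the line of some $\rho$.
For an ordered pair of (possibly equal) short segments of $\m$ on this line, put
\[
t(\Delta,\Delta')=\min\big(b(\Delta)+1-a(\Delta'),\ n_\rho-1+a(\Delta)-b(\Delta')\big).
\]
Choose a pair for which $t=t(\Delta,\Delta')$ is maximal.
Since both segments are short, $\Delta$ precedes $\Delta'\nu_\rho^t$, and their union has length at most $n_\rho$.
We check that Lemma \ref{lem: glue} applies to this pair, with $\m_1=\m$ and $\m_2=\m\nu_\rho^t$.
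Let $\Gamma$ precede $\Gamma'$ in $\m$.
If $\Gamma\cup\Gamma'$ is critical, then $\Gamma'$ is short, $a(\Gamma')>a(\Delta)$ and $b(\Gamma')>b(\Delta)$. So $t(\Gamma',\Delta')>t$.
If $(\Gamma\cup\Gamma')\nu_\rho^t$ is critical, then $\Gamma$ is short, $a(\Gamma)<a(\Delta')$ and $b(\Gamma)<b(\Delta')$. So $t(\Delta,\Gamma)>t$.
Both are impossible.

By Lemmas \ref{lem: triang} and \ref{lem: glue} and part \ref{part: wf}, the product $\pi\times\pi\nu_\rho^t$ has two distinct generic constituents.
Hence $w(\pi)^2\ge2$, which proves part \ref{part: dist}.

The assertions about the Savin covering follow from Proposition \ref{prop: savin}.
\end{proof}

\subsection{Generalized Speh representations}

We use two results of Zou \cite[\S3]{Zou1}, which hold for all Kazhdan--Patterson coverings over a $p$-adic field.
First, every irreducible tempered representation is a product of representations $L(\Delta)$ of exponent zero.
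Second, $ns_\rho$ is the length of the segment attached to the metaplectic lift of $\rho$ to the linear group (cf.\ \cite[\S6.4]{KLZ}).
Of the second result we need only that
\begin{equation} \label{eq: div}
ns_\rho\in\Z,\quad\text{that is, $n_\rho$ divides $n$.}
\end{equation}

Recall that for the Savin covering of degree $m$ we have put $n=m/\gcd(m,2)$.

\begin{theorem} \label{thm: main}
Let $\tau$ be an irreducible representation of $G_k$ or of $S_k$. Assume that $\tau$ is tempered or, more generally, that it is a constituent of
$\tau_1\nu^{a_1}\times\dots\times\tau_t\nu^{a_t}$, where the $\tau_i$ are irreducible and tempered and $-\frac1{2n}<a_i<\frac1{2n}$.
Then, for every $c\ge1$, the representation \eqref{eq: speh} has a unique irreducible quotient $\rho_c(\tau)$,
and $\rho_c(\tau)$ is of type $(nk,c)$.
\end{theorem}

\begin{proof}
Since $\kappa_{nkc}=1$, Proposition \ref{prop: savin} reduces the case of $S_k$ to that of $G_k$.

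By the exponent of a segment $\Delta$ we mean that of $L(\Delta)$.
If two segments on the line of $\rho$ are not nested, then their exponents differ by at least $s_\rho$, and $s_\rho\ge\frac1n$ by \eqref{eq: div}.
The representation $\tau$ is a constituent of a product $L(\Delta_1)\times\dots\times L(\Delta_u)$ in which all exponents lie in $(-\frac1{2n},\frac1{2n})$.
These segments are pairwise unlinked, so $\tau$ is equal to this product.

The segments of any factor of \eqref{eq: speh} have larger exponents than the segments of all later factors.
Hence \eqref{eq: speh} is $\lambda(\m)$, where
\[
\m=\sum_{i=1}^u\sum_{j=0}^{nc-1}\Delta_{i,j},\qquad\Delta_{i,j}=\Delta_i\nu^{\frac{1-nc}{2n}+\frac jn}.
\]
Its unique irreducible quotient is $\rho_c(\tau)=L(\m)$.

Let $\Delta_i$ lie on the line of $\rho_i$, and let $e_i$ be the integer $ns_{\rho_i}=n/n_{\rho_i}$. Then $\Delta_{i,j+e_i}=\Delta_{i,j}\nu_{\rho_i}$.
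Thus $\m$ is obtained from
\[
\m_0=\sum_{i=1}^u\sum_{j=0}^{e_i-1}\Delta_{i,j}
\]
by the construction of Lemma \ref{lem: nested}, with $l_\rho=cn_\rho$.
If two segments $\Delta_{i,j}$ and $\Delta_{i',j'}$ of $\m_0$ lie on the same line, then $e_i=e_{i'}$, and their exponents differ by less than
\[
\frac1n+\frac{e_i-1}n=s_{\rho_i}.
\]
So they are nested, and the lemma applies. It gives $\rho_c(\tau)=Z(\m')$ with $l_\Delta=cn_\Delta$ for every $\Delta\in\m'$.
The partition $\p(\m')$ of $nkc$ therefore has $c$ equal parts, so it is $((nk)^c)$.
The theorem now follows from parts \ref{part: wf} and \ref{part: one} of Theorem \ref{thm: wf}.
\end{proof}

\end{document}
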